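\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\F}{\mathscr F}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathbf i}
\newcommand{\n}{\mathbf n}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Spatial averages for the PAM: optimal conditions and exact rate]{Spatial averages for the parabolic Anderson model: optimal conditions and the exact rate}
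\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Gaussian noises for which the one-dimensional parabolic Anderson model, in the Skorohod sense, has moments of all orders and its spatial averages satisfy a functional central limit theorem at scale $\sqrt R$, with convergence of the covariance. The temporal covariance is any nonnegative one and the spatial spectral measure is arbitrary. For fractional noise that is rough in space the condition is $2H_0+H_1>5/4$. In particular, we prove the conjecture of Liu, Hu and Wang that this is the exact range of solvability. Under a regularity assumption that covers this whole range, we prove an Edgeworth expansion in total variation, and deduce that the distance to the normal law is asymptotic to a positive multiple of $R^{-1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be the mild Skorohod solution of the parabolic Anderson model
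\begin{equation}\label{PAM}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\diamond\dot W\quad\text{on }\R_+\times\R,\qquad u(0,\cdot)\equiv1,
\end{equation}
where $\dot W$ is a centered Gaussian noise with covariance $\gamma_0(t-s)\gamma(x-y)$. Throughout, $\gamma_0$ is a nonzero, nonnegative and nonnegative-definite Radon measure, and $\gamma=\int e^{\ii\xi\,\cdot}\mu(d\xi)$ for a symmetric nonnegative tempered measure $\mu$. White noise in time and time-independent noise are both allowed. Our subject is the behavior, as $R\to\infty$, of
\[
A_t(R)=\int_{-R}^R\big[u(t,x)-1\big]dx .
\]
Put
\[
w_T(\xi)=\iint_{[-T,T]^2}e^{-\xi^2|a-b|/2}\gamma_0(da)\gamma_0(db),\qquad w=w_1,\qquad
\ell_R(\xi)=\frac{\sin^2(R\xi)}{\pi R\xi^2},
\]
and consider the following three conditions.

\smallskip
{\bf (A)} $\mu$ has a density $\varphi$, and $\displaystyle\int_\R\frac{\varphi(\xi)^2w(\xi)}{1+\xi^2}\,d\xi<\infty$.

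\smallskip
{\bf (B)} $\mu([-N,N])=o(N^2)$ as $N\to\infty$.

\smallskip
{\bf (Z)} The limit $\varphi_0=\lim_{R\to\infty}\int_{[-1,1]}\ell_R\,d\mu$ exists and is finite.

\smallskip\noindent
Condition (B) is weaker than Dalang's condition $\int(1+\xi^2)^{-1}\mu(d\xi)<\infty$. Condition (Z) holds, with $\varphi_0=\varphi(0)$, when $\varphi$ is continuous at zero.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(i)] Conditions {\rm(A)}, {\rm(B)} and {\rm(Z)} hold.
\item[(ii)] Equation \eqref{PAM} has a solution and, for some $t>0$, $u(t,0)$ has moments of all orders and $R^{-1}\Var A_t(R)$ has a finite limit.
\item[(iii)] Equation \eqref{PAM} has a solution with moments of all orders, and $\{R^{-1/2}A_t(R):t\ge0\}$ converges in law on $C(\R_+;\R)$, together with its covariance, to a centered Gaussian process $\mathcal G$.
\end{itemize}
In this case, with $c_{t,s}=\int_0^t\int_0^s\gamma_0(r-v)\,dv\,dr$ and $\I^{1,2}_{t,s}$ defined below,
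\begin{equation}\label{limcov}
\E[\mathcal G_t\mathcal G_s]=4\pi\varphi_0\,c_{t,s}+2\int_\R\E\Big[e^{\I^{1,2}_{t,s}(z)}-\I^{1,2}_{t,s}(z)-1\Big]dz .
\end{equation}
\end{theorem}

For the rate of convergence we use a stronger hypothesis, which we do not claim to be necessary.

\smallskip
{\bf (R)} $\mu\ne0$ has an even density $\varphi$ that is continuous at zero, and the density $\varphi^*(\xi)=\sup_{|\eta-\xi|<1}\varphi(\eta)$ satisfies (A) and (B).

\begin{theorem}\label{rate}
Assume {\rm(R)} and fix $t>0$. Let $F_R=A_t(R)/\sqrt{\Var A_t(R)}$ and $Z\sim N(0,1)$. Then $\beta_t=\lim_{R\to\infty}\sqrt R\,\E[F_R^3]$ exists and belongs to $(0,\infty)$. Uniformly over Borel functions $h$ with $|h|\le1$,
\begin{equation}\label{edge}
\E h(F_R)=\E h(Z)+\frac{\E[F_R^3]}6\,\E\big[(Z^3-3Z)h(Z)\big]+O(1/R).
\end{equation}
Consequently, the total variation and Kolmogorov distances satisfy
\[
\sqrt R\,d_{\rm TV}(F_R,Z)\to\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\beta_t,\qquad
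\sqrt R\,d_{\rm Kol}(F_R,Z)\to\frac{\beta_t}{6\sqrt{2\pi}} .
\]
\end{theorem}

\begin{corollary}\label{frac}
Let $\varphi(\xi)=|\xi|^{1-2H_1}$ with $H_1\in(0,1/2)$. Let $\gamma_0(t)=|t|^{2H_0-2}$ with $H_0\in(1/2,1]$, or $\gamma_0=\delta_0$ and $H_0=1/2$. Then \eqref{PAM} has a square integrable solution if and only if
\[
2H_0+H_1>5/4 .
\]
Whenever it has one, statement {\rm(iii)} of Theorem \ref{main} and the conclusions of Theorem \ref{rate} hold.
\end{corollary}

\begin{proof}
As $|\xi|\to\infty$, $w(\xi)$ is of order $|\xi|^{4-8H_0}$, $\xi^{-2}\log|\xi|$ or $\xi^{-2}$, according as $H_0<3/4$, $H_0=3/4$ or $H_0>3/4$. Hence (A) is equivalent to $2H_0+H_1>5/4$, and it then gives (R), because $H_1>0$. When $2H_0+H_1\le5/4$ there is no square integrable solution, by \cite[Theorems 1.1 and 1.2]{CH}.
\end{proof}

Central limit theorems for spatial averages of the stochastic heat equation go back to Huang, Nualart and Viitasaari \cite{HNV}, and noise colored in time was first treated by Nualart and Zheng \cite{NZ}. Our starting point is the paper \cite{NSZ} of Nualart, Song and Zheng. They proved the functional limit theorem in two cases. The first is fractional noise with $H_0+H_1>3/4$. In the second, $\varphi$ is continuous and vanishes at zero, $\int\varphi^2/(1+\xi^2)\,d\xi<\infty$, and $\varphi(x+y)\le\kappa_0[\varphi(x)+\varphi(y)]$. Nualart, Xia and Zheng \cite{NXZ} then obtained the upper bound $d_{\rm TV}(F_R,Z)\le CR^{-1/2}$ for fractional noise with $H_0+H_1>3/4$, and for integrable $\gamma\geq0$. They left open the rate in the second case of \cite{NSZ}. Balan and Yuan \cite{BY} treated time-independent noise with $H_1>1/4$.

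All these cases with variance of order $R$ fall under (R). For the second case of \cite{NSZ}, note that $\varphi^*\le C(1+\varphi)$, that $w$ is bounded, and that (B) follows from the Cauchy--Schwarz inequality. Hypothesis (R) also covers noises that violate Dalang's condition, such as $\varphi(\xi)=|\xi|/\log(2+|\xi|)$ with $\gamma_0\in L^2_{\rm loc}$. We know of no earlier lower bound for the rate in these models.

Even the existence of the solution was unknown in part of our range. For fractional noise, X.~Chen \cite{Chen} showed that $H_0+H_1>3/4$ is sufficient, and Z.-Q.~Chen and Hu \cite{CH} showed that $2H_0+H_1>5/4$ is necessary. Liu, Hu and Wang \cite{LHW} proved that the latter condition is sufficient if in addition $H_1>1/20$ or $H_0<3/5$, and conjectured that it is always sufficient. Corollary \ref{frac} confirms this.

The main ingredient of our proofs is an estimate on the interaction of two Brownian paths. Let $\W$ be the space of real distributions $g=\int e^{\ii\xi\,\cdot}\phi(\xi)d\xi$ such that
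\[
\|g\|_\W^2=\int_\R\frac{|\phi(\xi)|^2w(\xi)}{1+\xi^2}\,d\xi<\infty .
\]
We call $g\in\W$ \emph{regular} if $\phi\in L^1(\R)$; such $g$ are dense in $\W$. Let $B^1,B^2,\dots$ be independent standard Brownian motions, independent of the noise. For $s,t\in[0,T]$, Borel sets $U\subset[0,t]$ and $U'\subset[0,s]$, and bounded continuous $g$, set
\begin{equation}\label{defI}
\I[g](z)=\int_U\int_{U'}\gamma_0(r-v)\,g\big(z+B^1_{t-r}-B^2_{s-v}\big)\,dv\,dr .
\end{equation}
Put $\gamma_N=\int_{[-N,N]}e^{\ii\xi\,\cdot}\mu(d\xi)$ for $0<N\le\infty$. Under (A), $\gamma_N\to\gamma_\infty=\gamma$ in $\W$. We write $\I^{i,j,N}_{t,s}(z)$ for $\I[\gamma_N](z)$ when $U=[0,t]$, $U'=[0,s]$ and the paths are $B^i,B^j$. The superscript $N=\infty$ is omitted.

\begin{proposition}\label{key}
Fix $T>0$. The following bounds are uniform in $s,t,U,U'$.
\begin{itemize}
\item[(a)] For every $q\ge2$, the map $g\mapsto\I[g](z)$ extends continuously from regular $g$ to $\W$, with values in $L^q(\Omega)$, and
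\[
\sup_z\|\I[g](z)\|_q^2+\int_\R\|\I[g](z)\|_q^2\,dz\le C_q\|g\|_\W^2,\qquad
\int_\R\|\I[g](z)\|_2^2\,dz\le C|U|\,\|g\|_\W^2 .
\]
If $g$ is supported in $[-1,1]$, then $\|\I[g](z)\|_q\le C_qe^{-|z|}\|g\|_\W$.
\item[(b)] Under {\rm(A)} and {\rm(B)}, $\sup_{N\le\infty,\,z\in\R}\E\exp\big(\lambda|\I[\gamma_N](z)|\big)<\infty$ for every $\lambda>0$.
\item[(c)] Under {\rm(A)} and {\rm(B)}, equation \eqref{PAM} has a unique solution. It has moments of all orders, and
\[
\E\prod_{i=1}^ku(t_i,x_i)=\E\exp\Big(\sum_{i<j}\I^{i,j}_{t_i,t_j}(x_i-x_j)\Big).
\]
\end{itemize}
\end{proposition}

Moment formulas of this type are known under stronger assumptions \cite{HN,HLN,Chen,NSZ}. The threshold $H_0+H_1>3/4$ comes from estimating the chaos kernels by the Hardy--Littlewood--Sobolev inequality. We instead freeze one path and bound the exponential moment in the other by a principal eigenvalue. This leaves a self-interaction of the frozen path, which satisfies a self-improving inequality (Lemma \ref{self}).

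Given Proposition \ref{key}, we prove Theorem \ref{main} along the lines of \cite{NZ,NSZ}, using the chaotic central limit theorem and hypercontractivity. Sums over connected graphs replace the contraction estimates of those papers. For Theorem \ref{rate} we apply Stein's equation twice, a device taken from Nourdin and Peccati \cite{NP15}. See \cite{NP09} for exact Berry--Esseen asymptotics on Wiener space, and \cite{MPS,Man} for Edgeworth expansions on one chaos and on finite sums of chaoses.

Section \ref{S2} fixes the framework. Section \ref{S3} computes the limiting covariance and shows that (ii) implies (i). Sections \ref{S4} and \ref{S5} show that (i) implies (iii), which obviously implies (ii). Theorem \ref{rate} is proved in Section \ref{S6}. Section \ref{S7}, which does not use Sections \ref{S3}--\ref{S6}, proves Proposition \ref{key}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
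We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\E_B$ for expectation over the Brownian motions only, and $G_t$ for the heat kernel. The integral $\iint\gamma_0(r-v)f(r,v)\,dv\,dr$ means $\int\gamma_0(da)\int f(r,r-a)\,dr$. We fix an even function $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$, $\widehat\chi\ge0$ and $\int\chi=1$. We will use
\begin{equation}\label{fejer}
\iint_{[-R,R]^2}e^{\ii\xi(x-y)}dx\,dy=\int_\R(2R-|z|)_+e^{\ii\xi z}dz=4\pi R\,\ell_R(\xi).
\end{equation}

\begin{lemma}\label{weight}
For $T,T'>0$ we have $0<w_T\le C_{T,T'}w_{T'}$. The function $m=\sqrt{w/(1+\xi^2)}$ satisfies $m(\xi)\le C(1+|\xi-\eta|)^2m(\eta)$.
\end{lemma}

\begin{proof}
For a finite measure $\sigma\ge0$ and $c>0$,
\begin{equation}\label{cauchy}
\iint e^{-c|a-b|}\sigma(da)\sigma(db)=\frac1\pi\int_\R|\widehat\sigma(\lambda)|^2\frac{c\,d\lambda}{c^2+\lambda^2}.
\end{equation}
The left side is monotone in $\sigma$, and the square root of the right side is subadditive. We use Wiener's classical argument for positive definite functions. Since $\widehat{\gamma_0}\ge0$, the Fourier transform of $\chi((\cdot-b)/T')\gamma_0$ is dominated in modulus by that of $\chi(\cdot/T')\gamma_0$. Also, $\1_{[-T,T]}$ is dominated by a finite sum of translates of $\chi(\cdot/T')$. This gives $w_T\le Cw_{T'}$, and positivity follows because $\gamma_0\ne0$. Finally, $w(\xi)$ is nonincreasing in $|\xi|$, while $\xi^2w(\xi)$ is nondecreasing by \eqref{cauchy}. Hence $w(\xi)\le C(1+|\xi-\eta|)^2w(\eta)$, which gives the last claim.
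\end{proof}

In particular $\gamma_0$ charges every neighborhood of zero, so $c_{t,t}>0$ for $t>0$.

\subsection{Wiener chaos and Malliavin calculus}
The noise is an isonormal process $W$ over the completion $\HH$ of $C_c^\infty(\R_+\times\R)$ for
\[
\langle f,g\rangle=\iint\gamma_0(r-v)\int_\R\F f(r,\xi)\overline{\F g(v,\xi)}\,\mu(d\xi)\,dv\,dr,
\]
where $\F$ is the Fourier transform in space. We denote by $I_n$ the multiple integral, by $\Pi_n$ the projection on the $n$th chaos, by $D$ the Malliavin derivative and by $\delta$ its adjoint; see \cite{NP12}. Recall the hypercontractivity bound $\|\Pi_nF\|_k\le(k-1)^{n/2}\|\Pi_nF\|_2$ for $k\ge2$. The Wick exponential $\cE(f)=e^{W(f)-\|f\|^2/2}=\sum_nI_n(f^{\otimes n})/n!$ satisfies
\begin{equation}\label{wick}
\E\prod_i\cE(f_i)=\exp\sum_{i<j}\langle f_i,f_j\rangle .
\end{equation}
We use the chaotic central limit theorem in the following form. It is \cite[Theorem 1.4]{NSZ}, with the contraction condition replaced by its equivalent from \cite{NuP}.

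\begin{theorem}\label{cclt}
Let $(F_R)_{R\ge1}$ be centered random vectors with $\sum_n\sup_R\E|\Pi_nF_R|^2<\infty$. Suppose that, for each $n$, the covariance matrix of $\Pi_nF_R$ tends to $\Sigma_n$ and the fourth cumulant of each component of $\Pi_nF_R$ tends to zero. Then $F_R$ converges in law to $N(0,\sum_n\Sigma_n)$.
\end{theorem}

\subsection{Mild solution}
A solution of \eqref{PAM} is a square integrable adapted field satisfying $u(t,x)=1+\delta\big(\1_{[0,t]}G_{t-\cdot}(x-\cdot)u\big)$. As is well known (see \cite{HN,CH,LHW}), a solution exists if and only if the series
\begin{equation}\label{chaos}
u(t,x)=1+\sum_{n\ge1}I_n(f_{t,x,n}),\qquad
\F f_{t,x,n}(\pmb r,\pmb\xi)=\frac{\1_{[0,t]^n}(\pmb r)}{n!}\,\E\,e^{-\ii\sum_j\xi_j(x+B^1_{t-r_j})},
\end{equation}
converges in $L^2(\Omega)$ for all $(t,x)$, and then it equals this series.

For $N<\infty$, define $X^i_{t,x}\in\HH$ by $\F X^i_{t,x}(r,\xi)=\1_{[0,t]}(r)\1_{[-N,N]}(\xi)e^{-\ii\xi(x+B^i_{t-r})}$. Its norm is bounded by a constant depending on $N$ and $t$, and
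\[
\langle X^i_{t,x},X^j_{s,y}\rangle=\I^{i,j,N}_{t,s}(x-y).
\]
Set $u^N(t,x)=\E_B\,\cE(X^1_{t,x})$, and let $A^N_t(R)$ be the corresponding spatial average. The chaos kernels of $u^N$ are those of \eqref{chaos} restricted to frequencies in $[-N,N]$. Thus $u^N(t,x)$ is a martingale in $N$. If $u$ exists, then $u^N$ is its conditional expectation given these frequencies of the noise. By \eqref{wick},
\begin{equation}\label{FKN}
\E\prod_{i=1}^k\E_B\,\cE(\theta_iX^i_{t_i,x_i})=\E\exp\Big(\sum_{i<j}\theta_i\theta_j\,\I^{i,j,N}_{t_i,t_j}(x_i-x_j)\Big).
\end{equation}
Expanding in the real parameters $\theta_i$ gives the joint moments of the chaos components. Under (A) and (B), these identities pass to the limit $N\to\infty$ by Proposition \ref{key}.

\section{Limiting covariance structure}\label{S3}

\begin{proposition}\label{cov}
Assume {\rm(A)} and {\rm(B)}. Then, as $R\to\infty$,
\begin{align}
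R^{-1}\Cov\big(\Pi_1A_t(R),\Pi_1A_s(R)\big)&=4\pi c_{t,s}\int_{[-1,1]}\ell_R\,d\mu+O(1/R),\label{cov1}\\
R^{-1}\Cov\big(\Pi_nA_t(R),\Pi_nA_s(R)\big)&\to\frac2{n!}\int_\R\E\big[\I^{1,2}_{t,s}(z)^n\big]dz\qquad(n\ge2).\label{covn}
\end{align}
Moreover, $\sum_{n\ge2}\sup_RR^{-1}\Var\Pi_nA_t(R)<\infty$.
\end{proposition}

\begin{proof}
By \eqref{fejer}, the left side of \eqref{cov1} equals $4\pi\int\ell_Rk\,d\mu$, where
\[
k(\xi)=\int_0^t\int_0^s\gamma_0(r-v)e^{-(t-r+s-v)\xi^2/2}dv\,dr .
\]
We have $|k(\xi)-c_{t,s}\1_{[-1,1]}(\xi)|\le C\min(\xi^2,\xi^{-2})$ and $\ell_R(\xi)\le(R\xi^2)^{-1}$. Since $\int\min(1,\xi^{-4})\,d\mu<\infty$ by (B), this proves \eqref{cov1}.

By \eqref{FKN}, the left side of \eqref{covn} equals $\frac2{n!}\int(1-\frac{|z|}{2R})_+\E[\I^{1,2}_{t,s}(z)^n]dz$. Proposition \ref{key} and the Cauchy--Schwarz inequality give, for all $\lambda>0$ and uniformly in $N$,
\begin{equation}\label{sum}
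\sum_{n\ge2}\frac{\lambda^n}{n!}\int_\R\E|\I[\gamma_N](z)|^ndz
\le\lambda^2\int_\R\E\big[\I[\gamma_N](z)^2e^{\lambda|\I[\gamma_N](z)|}\big]dz\le C_\lambda .
\end{equation}
The remaining claims follow by dominated convergence.
\end{proof}

In particular, (i) implies that the covariance of $R^{-1/2}A(R)$ converges to \eqref{limcov}.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
\textbf{Step 1: condition (B).} Let $k$ be even. With probability at least $e^{-Ck(1+tN^2)}$, where $C$ is universal, the paths $B^1,\dots,B^k$ stay in $[-\frac1{2N},\frac1{2N}]$ up to time $t$. On this event $\I^{i,j,N}_{t,t}(0)\ge\frac12c_{t,t}\,\mu([-N,N])$, because $\cos1>\frac12$. Jensen's inequality and \eqref{FKN} yield
\[
\log\E[u(t,0)^k]\ge\log\E[u^N(t,0)^k]\ge\frac{k(k-1)}4c_{t,t}\,\mu([-N,N])-Ck(1+tN^2).
\]
Therefore
\begin{equation}\label{necB}
\limsup_{N\to\infty}\frac{\mu([-N,N])}{N^2}\le\frac{4Ct}{(k-1)c_{t,t}},
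\end{equation}
and we let $k\to\infty$.

\smallskip\noindent
\textbf{Step 2: condition (A).} Put $J(\xi)=\iint_{[0,t]^2}\gamma_0(r-v)e^{\ii\xi(B^1_r-B^2_v)}dv\,dr$. The function $K(\xi,\eta)=\E[J(\xi)\overline{J(\eta)}]$ is continuous. It is strictly positive, because characteristic functions of centered Gaussian variables are. For large $R$ and all $N$,
\begin{equation}\label{second}
C\ge\frac1R\Var\Pi_2A^N_t(R)=2\pi\iint_{[-N,N]^2}\ell_R(\xi-\eta)K(\xi,\eta)\mu(d\xi)\mu(d\eta).
\end{equation}
Since $K$ is bounded below on $[-N,N]^2$, \eqref{fejer} shows that $\int(1-\frac{|z|}{2R})_+\gamma_N(z)^2dz$ stays bounded as $R\to\infty$. Hence $\gamma_N\in L^2(\R)$ for every $N$, so $\mu$ has a density $\varphi\in L^2_{\rm loc}$. Letting $R\to\infty$ and then $N\to\infty$ in \eqref{second}, we get $\int\varphi(\xi)^2K(\xi,\xi)d\xi<\infty$.

In the integral that defines $K(\xi,\xi)$, keep only $r,r'\in[t/3,2t/3]$ and $|r-v|,|r'-v'|\le t/3$. Using $|v-v'|\le|r-r'|+|(r-v)-(r'-v')|$ and Lemma \ref{weight}, we find
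\[
K(\xi,\xi)\ge w_{t/3}(\xi)\iint_{[t/3,2t/3]^2}e^{-\xi^2|r-r'|}dr\,dr'\ge\frac{c\,w(\xi)}{1+\xi^2}.
\]
This proves (A).

\smallskip\noindent
\textbf{Step 3: condition (Z).} Proposition \ref{cov} now applies, so the contribution of the chaoses of order at least two to $R^{-1}\Var A_t(R)$ converges. Then so does that of the first chaos, and \eqref{cov1} gives (Z).
\end{proof}

\begin{remark}
If $\gamma_0(\R)=\infty$, then $c_{t,t}/t\to\infty$ as $t\to\infty$. In that case \eqref{necB} with $k=2$ shows that (B) follows from the mere existence of a solution for all times, and the moment assumption in (ii) can be dropped.
\end{remark}

\section{Convergence of finite-dimensional distributions}\label{S4}

Fix $t>0$. A multigraph on $\{1,\dots,k\}$ is a family $\n=(n_{ij})_{i<j}$ of nonnegative integers. We write $|\n|=\sum n_{ij}$, $\n!=\prod n_{ij}!$ and
\[
\cD^N_\n(R)=\int_{[-R,R]^k}\E\prod_{i<j}\I^{i,j,N}_{t,t}(x_i-x_j)^{n_{ij}}\,dx,\qquad\cD_\n=\cD_\n^\infty .
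\]
Assume (i). In view of Theorem \ref{cclt} and Proposition \ref{cov}, and because the first chaos is Gaussian, the finite-dimensional distributions converge once we prove the following.

\begin{proposition}
For $n\ge2$, the fourth cumulant of $\Pi_nA_t(R)$ is $o(R^2)$.
\end{proposition}

\begin{proof}
Extract the coefficient of $(\theta_1\theta_2\theta_3\theta_4)^n$ in \eqref{FKN}. This shows that $\E[(\Pi_nA_t(R))^4]$ is the sum of $\cD_\n(R)/\n!$ over the multigraphs on four vertices with all degrees equal to $n$. The disconnected ones add up to three times the squared variance. So it suffices to show that $\cD_\n(R)=o(R^2)$ when $\n$ is connected.

The function $a(z)=\|\I^{1,2}_{t,t}(z)\|_{2n}$ is even, bounded and square integrable, by Proposition \ref{key}(a). By H\"older's inequality, the integrand of $\cD_\n(R)$ is at most $\prod_ea_e$ in modulus, where $a_e=a(x_i-x_j)$ for an edge $e=ij$. There are $2n\ge4$ edges. Keep a spanning tree and one more edge, and bound the other factors by a constant.

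The four retained edges contain a cycle, possibly of length two. Choose two edges $e,e'$ on it and use $a_ea_{e'}\le a_e^2+a_{e'}^2$. Each of the two resulting terms is a product over a spanning tree in which one factor is squared. Hence
\[
|\cD_\n(R)|\le CR\Big(\int_\R a^2\Big)\Big(\int_{-2R}^{2R}a\Big)^2=o(R^2),
\]
since $\int_{-2R}^{2R}a=o(\sqrt R)$ for $a\in L^2(\R)$.
\end{proof}

\section{Proof of tightness}\label{S5}

By Kolmogorov's criterion, the next estimate provides continuous versions and tightness. It thus completes the proof of Theorem \ref{main}.

\begin{proposition}
Assume {\rm(i)}. For $0\le s<t\le T$, $R\ge1$ and $k\ge2$,
\[
\|A_t(R)-A_s(R)\|_k\le C_{T,k}\sqrt R\,(t-s)^{1/4}.
\]
\end{proposition}

\begin{proof}
Put $h=t-s$. By hypercontractivity and the Cauchy--Schwarz inequality, it is enough to prove that, for every $\lambda>0$ and uniformly in $N<\infty$,
\begin{equation}\label{tight}
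\sum_{n\ge1}\lambda^n\big\|\Pi_n\big(A^N_t(R)-A^N_s(R)\big)\big\|_2^2\le C_\lambda R\sqrt h .
\end{equation}

\noindent\textbf{Case $n=1$.} Let $\psi(r,\xi)=\1_{[0,t]}(r)e^{-(t-r)\xi^2/2}-\1_{[0,s]}(r)e^{-(s-r)\xi^2/2}$. Then $|\psi|\le1$ and
\[
\int|\psi(r,\xi)|\,dr\le\min(2h,4\xi^{-2})\le C\sqrt h\min(1,|\xi|^{-1}).
\]
By \eqref{fejer}, the first term of \eqref{tight} is at most $CR\sqrt h\int\ell_R(\xi)\min(1,|\xi|^{-1})\mu(d\xi)$. The last integral is bounded for $R\ge1$, by (Z) and (B).

\smallskip\noindent\textbf{Case $n\ge2$.} Let $f=\1_{[-R,R]}$, and let $Y_x$ be the restriction of $X^1_{t,x}$ to times in $[0,s]$. The Markov property at time $h$ gives $\E_B[Y_x^{\otimes n}]=\int G_h(x-y)\E_B[(X^1_{s,y})^{\otimes n}]dy$. Hence $\Pi_n(A^N_t(R)-A^N_s(R))=I_n(k_n+k_n')/n!$, where
\[
k_n=\int f(x)\,\E_B\big[(X^1_{t,x})^{\otimes n}-Y_x^{\otimes n}\big]dx,\qquad
k_n'=\int(G_h*f-f)(y)\,\E_B\big[(X^1_{s,y})^{\otimes n}\big]dy .
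\]
Young's inequality gives $\|k_n'\|^2\le\|G_h*f-f\|_{L^2}^2\int\E|\I^{1,2,N}_{s,s}(z)|^ndz$, and $\|G_h*f-f\|_{L^2}^2\le C\sqrt h$ by Plancherel's identity. So \eqref{sum} yields $\sum_{n\ge2}\lambda^n\|k_n'\|^2/n!\le C\sqrt h$.

Next, let $a,b,c,d$ denote $\I[\gamma_N](z)$, with both terminal times in \eqref{defI} equal to $t$, for the pairs $(U,U')$ given by
\[
([0,t],[0,t]),\quad([0,s],[0,t]),\quad([0,t],[0,s]),\quad([0,s],[0,s]),
\]
respectively. Then $\|k_n\|^2\le2R\int\E\big[|a^n-b^n|+|c^n-d^n|\big]dz$. With $M=|a|+|b|$,
\[
\sum_{n\ge2}\frac{\lambda^n}{n!}|a^n-b^n|\le\lambda^2|a-b|\,Me^{\lambda M}.
\]
The difference $a-b$ is of the form \eqref{defI} with $U=(s,t]$. Proposition \ref{key} therefore gives $\int\E|a-b|^2dz\le Ch$ and $\int\E[M^2e^{2\lambda M}]dz\le C$. The same bounds hold for $c,d$. By the Cauchy--Schwarz inequality, $\sum_{n\ge2}\lambda^n\|k_n\|^2/n!\le CR\sqrt h$, and \eqref{tight} follows.
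\end{proof}

\section{The exact rate of convergence}\label{S6}

In this section we assume (R), which implies (i) and the local boundedness of $\varphi$. The covariance $\gamma$ need not be integrable at infinity. We get around this by comparing the noise, in Fourier space, with one of finite range.

\begin{lemma}\label{graphs}
Fix $k\ge2$. For connected multigraphs $\n$ on $k$ vertices, there are constants $b_\n$ such that
\[
|\cD^N_\n(R)|\le b_\n R\quad(N\le\infty,\ R>0),\qquad\sum_{\n\ \rm connected}\frac{\lambda^{|\n|}b_\n}{\n!}<\infty\quad(\lambda>0).
\]
Moreover, $\cD_\n(R)/R$ converges to a nonnegative limit, which is positive if $\n$ is the triangle.
\end{lemma}

\begin{proof}
\textbf{Step 1: positivity.} List the edges $e=ij$, $i<j$, with multiplicity. Attach to each one some $g_e\in\W$ with even spectral density $\phi_e\ge0$, and let $\I^e[g_e]$ be \eqref{defI} for the paths $B^i,B^j$, with $s=t$ and $U=U'=[0,t]$. Then
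\begin{equation}\label{poly}
\E\prod_{e=ij}\I^e[g_e](x_i-x_j)=\int e^{\ii\sum_i\zeta_ix_i}K(\pmb\xi)\prod_e\phi_e(\xi_e)\,d\pmb\xi,\qquad
\zeta_i=\sum_{e=ij}\xi_e-\sum_{e=ji}\xi_e .
\end{equation}
Here $K$ is bounded, continuous and strictly positive, since it is an integral of Gaussian characteristic functions. Formula \eqref{poly} is clear for regular $g_e$. In general it follows by truncation from Proposition \ref{key}(a), the integral being finite by monotone convergence at $x=0$.

Note that $\sum_i\zeta_i=0$. Choose a spanning tree, and take as new coordinates $\zeta=(\zeta_1,\dots,\zeta_{k-1})$ and the vector $\eta$ of frequencies of the edges outside the tree. The Jacobian is $1$. For $x_k=0$, \eqref{poly} is thus the Fourier transform of
\[
\Psi(\zeta)=\int K\prod_e\phi_e\,d\eta\ \ge0,
\]
which is linear and increasing in each $\phi_e$. If all the $g_e$ are supported in $[-1,1]$, then Fourier inversion, H\"older's inequality and Proposition \ref{key}(a) give
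\begin{equation}\label{supPsi}
\|\Psi\|_\infty\le\int_{\R^{k-1}}\E\prod_{e=ij}\big|\I^e[g_e](x_i-x_j)\big|\,dx\le C_\n\prod_e\|g_e\|_\W .
\end{equation}
Let $\Psi^N$ be the function $\Psi$ obtained with $\phi_e=\varphi\1_{[-N,N]}$ for all $e$. Integrating \eqref{poly} over $[-R,R]^k$ and rescaling, we obtain
\begin{equation}\label{DPhi}
\cD^N_\n(R)=R\int_{\R^{k-1}}\Psi^N(\zeta/R)\Phi(\zeta)\,d\zeta,\qquad\Phi(\zeta)=\prod_{i=1}^k\frac{2\sin\zeta_i}{\zeta_i}.
\end{equation}
The function $\Phi$ is integrable by Young's inequality, because each factor is in $L^{k/(k-1)}(\R)$. Its integral is $2(2\pi)^{k-1}$.

\smallskip\noindent
\textbf{Step 2: the bound.} Let $\bar\varphi=(\varphi^**\widehat\chi)/\int_{-1}^1\widehat\chi$. Then $\varphi\le\bar\varphi$, and the corresponding covariance $\bar\gamma$ is supported in $[-1,1]$. The density $\bar\varphi$ satisfies (A), by Lemma \ref{weight} and Young's inequality, and (B), by dominated convergence. By monotonicity, \eqref{supPsi} and \eqref{DPhi}, we may take
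\[
b_\n=\|\Phi\|_{L^1}\int_{\R^{k-1}}\E\prod_{i<j}\bar I_{ij}^{\,n_{ij}}dx,\qquad\bar I_{ij}=\big|\I^{ij}[\bar\gamma](x_i-x_j)\big| .
\]
Every connected multigraph contains a spanning tree, so
\[
\sum_{\n\ \rm connected}\frac{\lambda^{|\n|}}{\n!}\prod_{i<j}\bar I_{ij}^{\,n_{ij}}\le e^{\lambda\sum_{i<j}\bar I_{ij}}\sum_{\text{trees }\mathcal T}\ \prod_{ij\in\mathcal T}\lambda\bar I_{ij}.
\]
By Proposition \ref{key}(a,b) applied to $\bar\gamma$, the expectation of the right side is bounded by a constant times $\sum_{\mathcal T}\prod_{ij\in\mathcal T}e^{-|x_i-x_j|}$. This is integrable over $\R^{k-1}$.

\smallskip\noindent
\textbf{Step 3: the limit.} Apply the construction of Step 2 to $\varphi\1_{\{|\xi|>N\}}$. It gives a majorant whose covariance is supported in $[-1,1]$ and has $\W$-norm tending to zero. By multilinearity and \eqref{supPsi}, $\|\Psi^\infty-\Psi^N\|_\infty\to0$.

For finite $N$, the function $\Psi^N$ is continuous at zero. Indeed, its integrand is bounded, and is supported in a fixed cube in $\eta$. Each $\xi_e$ is a linear form in $(\zeta,\eta)$. If $\xi_e$ does not depend on $\eta$, the corresponding factor tends to $\varphi(0)$ as $\zeta\to0$. Otherwise that factor converges in measure, by the continuity of translations.

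It follows from \eqref{DPhi} that $\cD_\n(R)/R\to2(2\pi)^{k-1}\sup_N\Psi^N(0)\ge0$. For the triangle, $\Psi^N(0)$ is the integral of $\varphi^3$ over $[-N,N]$ against a positive function, so it is positive for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
\textbf{Step 1: the skewness.} By Proposition \ref{cov}, $R^{-1}\Var A_t(R)$ converges. The limit is at least $\int\E[\I^{1,2}_{t,t}(z)^2]dz$, which is positive by \eqref{poly}. By \eqref{FKN}, $\E[A_t(R)^3]$ is the sum of $\cD_\n(R)/\n!$ over the multigraphs on three vertices with no isolated vertex, that is, over the connected ones. Lemma \ref{graphs} shows that $R^{-1}\E[A_t(R)^3]$ has a limit in $(0,\infty)$. Hence so does $\sqrt R\,\E[F_R^3]$.

\smallskip\noindent
\textbf{Step 2: two variance bounds.} Fix a large $R$, and let $N<\infty$ be so large that $\sigma^2=\Var A^N_t(R)\ge cR$. No constant below depends on $N$ or $R$. Put $F=A_t^N(R)/\sigma$, $X^i=X^i_{t,x_i}$, $I_{ij}=\langle X^i,X^j\rangle$ and
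\[
v=\frac1\sigma\int_0^1d\theta\int_{-R}^Rdx_1\,\E_B\big[X^1\cE(\theta X^1)\big],\qquad\Gamma_1=\langle DF,v\rangle,\qquad\Gamma_2=\langle D\Gamma_1,v\rangle .
\]
All these variables are Malliavin smooth, because $\|X^i\|$ is bounded. Since $\delta(X\cE(\theta X))=\partial_\theta\cE(\theta X)$, we have $\delta(v)=F$. Therefore $\E[FY]=\E\langle DY,v\rangle$ for $Y\in\mathbb D^{1,2}$. With $\kappa_3=\E[F^3]$, this gives
\[
\E\Gamma_1=1,\qquad\E\Gamma_2=\E[F\Gamma_1]=\kappa_3/2 .
\]
Let $\theta_1=1$, $P_1=I_{12}$ and $P_2=I_{12}(I_{13}+\theta_2I_{23})$. For $j=1,2$,
\[
\Gamma_j=\sigma^{-j-1}\int_{[0,1]^j}d\theta_2\cdots d\theta_{j+1}\int_{[-R,R]^{j+1}}dx\ \E_B\Big[P_j\prod_{i=1}^{j+1}\cE(\theta_iX^i)\Big].
\]
Take a second group of $j+1$ vertices, with polynomial $P_j'$. By \eqref{wick},
\[
\Var\Gamma_j=\sigma^{-2j-2}\int\E\big[P_jP_j'\,e^{\Sigma}(e^{\Sigma'}-1)\big]\,d\theta\,dx .
\]
Here $\Sigma$ is the sum of $\theta_i\theta_lI_{il}$ over pairs within a group, and $\Sigma'$ is the sum over pairs that join the two groups. Expand the exponentials. Every monomial corresponds to a connected multigraph $\n$ on $2j+2$ vertices, and its coefficient lies in $[0,4\cdot2^{|\n|}/\n!]$. Lemma \ref{graphs} gives
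\begin{equation}\label{varG}
\Var\Gamma_1\le C/R,\qquad\Var\Gamma_2\le C/R^2 .
\end{equation}
In particular $|\kappa_3|=2|\E[F(\Gamma_1-1)]|\le CR^{-1/2}$. The centered variable $Y=\Gamma_1-1-\frac{\kappa_3}2F$ satisfies $\langle DY,v\rangle=(\Gamma_2-\E\Gamma_2)-\frac{\kappa_3}2(\Gamma_1-1)$. Hence
\begin{equation}\label{Ybd}
\|Y\|_2\le CR^{-1/2},\qquad\|\langle DY,v\rangle\|_2\le C/R .
\end{equation}

\smallskip\noindent
\textbf{Step 3: Stein's equation.} Let $h$ be continuous with $|h(x)|\le(1+|x|)^j$, where $j\in\{0,1\}$. The function
\[
f_h(x)=e^{x^2/2}\int_{-\infty}^x\big(h(y)-\E h(Z)\big)e^{-y^2/2}dy
\]
solves $f_h'-xf_h=h-\E h(Z)$. It satisfies $|f_h|\le C(1+|x|)^{j-1}$ and $|f_h'|\le C(1+|x|)^j$. Integration by parts gives
\begin{equation}\label{stein}
\E h(F)-\E h(Z)=\E\big[f_h'(F)(1-\Gamma_1)\big].
\end{equation}
Now let $|h|\le1$, and put $g=f_h'$, which is bounded and continuous. The right side of \eqref{stein} equals $-\frac{\kappa_3}2\E[Fg(F)]-\E[g(F)Y]$. Using Stein's equation for $g$, and then \eqref{varG} and \eqref{Ybd},
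\[
\E[g(F)Y]=\E\big[(f_g'(F)-Ff_g(F))Y\big]=\E\big[f_g'(F)Y(1-\Gamma_1)\big]-\E\big[f_g(F)\langle DY,v\rangle\big]=O(1/R).
\]
Applying \eqref{stein} to the function $xg(x)$ gives $\E[Fg(F)]=\E[Zg(Z)]+O(R^{-1/2})$. Gaussian integration by parts gives $\E[(Z^3-3Z)h(Z)]=-3\E[Zg(Z)]$.

This proves \eqref{edge} for $F$ and continuous $h$. We let $N\to\infty$ to replace $F$ by $F_R$. The estimate extends to Borel $h$, because continuous test functions determine the total variation norm of a signed measure.

Finally, $(x^3-3x)G_1(x)$ is the derivative of $(1-x^2)G_1(x)$. The latter function has total variation $2(1+4e^{-3/2})/\sqrt{2\pi}$ and maximum modulus $1/\sqrt{2\pi}$. This yields the two limits.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{S7}

Fix $T>0$, and let $\nu$ be the restriction of $\gamma_0$ to $[-T,T]$. In this section $C$ and $c$ depend only on $T$ and $\gamma_0$, and $B$ is a standard Brownian motion.

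\subsection{Three lemmas}

\begin{lemma}\label{osc}
Let $\sigma\ge0$ be a finite measure on $[0,T]$ and $Y=\int e^{\ii\xi B_s}\sigma(ds)$. Then $\|Y\|_q\le C\sqrt q\,\|Y\|_2$ for all $q\ge2$.
\end{lemma}

\begin{proof}
By It\^o's formula, $Y=\E Y+\int_0^T\Theta_r\,dB_r$, where $\Theta_r=\ii\xi e^{\ii\xi B_r}\int_{[r,T]}e^{-\xi^2(s-r)/2}\sigma(ds)$. The modulus of $\Theta_r$ is deterministic. So the real and imaginary parts of $Y-\E Y$ are sub-Gaussian with variance parameter $\int|\Theta_r|^2dr=\E|Y-\E Y|^2$.
\end{proof}

For a bounded real function $V$ on $\R$, let $\|V\|_{-1}$ be its norm in $H^{-1}(\R)$, and put
\[
\Lambda(V)=\sup\Big\{\int Vf^2-\frac12\int(f')^2:\ f\in H^1(\R),\ \int f^2=1\Big\}.
\]
The functional $\Lambda$ is convex and $\Lambda(0)=0$. Part (c) of the next lemma is a variant of a standard Feynman--Kac bound; compare \cite{CHSX}.

\begin{lemma}\label{eig}
\begin{itemize}
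\item[(a)] $\Lambda(V)\le C(1+\|V\|_{-1}^4)$.
\item[(b)] Let $\rho$ be a finite measure with $\rho([-M,M])\le\e M^2$ for all $M>0$. If $V(x)=\int e^{\ii\xi x}k(\xi)\rho(d\xi)$ is real, then $\Lambda(V)\le8\e\int|k|^2d\rho$.
\item[(c)] If $V$ is bounded and measurable on $[a,b]\times\R$, where $0<a<b$, then for every $x$,
\[
\E\exp\int_a^bV(r,x+B_r)\,dr\le C\Big(\frac ba\Big)^{1/8}\exp\Big(\frac12\int_a^b\Lambda(2V(r,\cdot))\,dr\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2}=1$. Part (a) follows from $\|f^2\|_{H^1}\le2\|f\|_\infty\|f\|_{H^1}\le C\|f\|_{H^1}^{3/2}$ and Young's inequality.

For (b), in the convolution $\widehat f*\widehat f(\xi)$ one of the two frequencies has modulus at least $|\xi|/2$. Hence $|\widehat{f^2}(\xi)|^2\le\frac2\pi\int_{|\eta|\ge|\xi|/2}|\widehat f(\eta)|^2d\eta$, and Fubini's theorem gives $\int|\widehat{f^2}|^2d\rho\le16\e\|f'\|_{L^2}^2$. Thus
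\[
\int Vf^2\le4\sqrt\e\,\|k\|_{L^2(\rho)}\|f'\|_{L^2}\le\frac12\|f'\|_{L^2}^2+8\e\|k\|_{L^2(\rho)}^2 .
\]

For (c), solutions of $-\partial_r\psi=\frac12\psi''+2V\psi$ satisfy $-\frac d{dr}\|\psi\|_{L^2}^2\le2\Lambda(2V(r,\cdot))\|\psi\|_{L^2}^2$. Take the terminal value $\psi_b(y)=(1+(y-x)^2/b)^{-1}$. The Feynman--Kac formula gives
\[
\E\Big[e^{2\int_a^bV(r,x+B_r)dr}\psi_b(x+B_b)\Big]\le\|G_a\|_{L^2}\|\psi_b\|_{L^2}\,e^{\int_a^b\Lambda(2V)dr}=C(b/a)^{1/4}e^{\int_a^b\Lambda(2V)dr}.
\]
Since $\E[1/\psi_b(x+B_b)]=2$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For a Borel set $U_0\subset[0,T]$, define, for $r\in\R$,
\begin{equation}\label{defL}
y(r,\xi)=\1_{U_0}(r)e^{\ii\xi B_r},\qquad L_r(\xi)=(\nu*y)(r,\xi)=\int y(r-a,\xi)\,\nu(da).
\end{equation}
All convolutions below act on the time variable. Note that $\E|L_r(\xi)|^2\le w_T(\xi)$.

\begin{lemma}\label{self}
There is $\e_0=\e_0(T,\gamma_0)>0$ with the following property. Let $p\ge1$ be an integer, and let $\rho$ be a finite symmetric measure such that
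\[
\rho([-M,M])\le\e_0M^2\quad\text{for all }M>0,\qquad\int w_T\,d\rho\le\e_0p .
\]
Then $S=\int_\R dr\int\rho(d\xi)|L_r(\xi)|^2$ satisfies $\E e^S\le e^{Cp}$.
\end{lemma}

\begin{proof}
Let $h=T/p$ and $\Delta_j=[jh,(j+1)h)$ for $0\le j<p$. Put $y_j=y\1_{\Delta_j}$, $y_{\le j}=\sum_{l\le j}y_l$ and $\kappa=\nu*\nu$. Define
\[
S_{jl}=\int\rho(d\xi)\,\langle\nu*y_j,\nu*y_l\rangle_{L^2(\R)} .
\]
This matrix is real, symmetric and nonnegative-definite, and $S=\sum_{j,l}S_{jl}$. Since $2S_{j,j+1}\le S_{jj}+S_{j+1,j+1}$,
\begin{equation}\label{split}
S\le3\sum_jS_{jj}+2\sum_{j\ge2}Y_j,\qquad Y_j=\sum_{l\le j-2}S_{jl}.
\end{equation}

\noindent\textbf{Step 1: diagonal terms.} The variable $S_{jj}$ depends only on the increments of $B$ in $\Delta_j$, so the $S_{jj}$ are independent. Moreover,
\[
\E S_{jj}\le h\int\rho(d\xi)\int\kappa(da)e^{-\xi^2|a|/2}=h\int w_T\,d\rho\le T\e_0 .
\]
Minkowski's inequality and Lemma \ref{osc} give $\|S_{jj}\|_q\le Cq\,\E S_{jj}\le Cq\e_0$ for all $q\ge1$. Hence $\E\exp(9\sum_jS_{jj})\le2^p$ if $\e_0$ is small.

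\smallskip\noindent\textbf{Step 2: off-diagonal terms.} We have $Y_j=\int_{\Delta_j}V_j(r,B_r)\,dr$, where
\[
V_j(r,x)=\1_{U_0}(r)\int e^{\ii\xi x}\,\overline{(\kappa*y_{\le j-2})(r,\xi)}\,\rho(d\xi).
\]
This potential is measurable with respect to $\mathcal F_{(j-1)h}=\sigma(B_r:r\le(j-1)h)$. So is
\[
Q_j=\int_{\Delta_j}dr\int\rho(d\xi)\,|(\kappa*y_{\le j-2})(r,\xi)|^2 .
\]
Apply Lemma \ref{eig}(c) on $[h,2h]$ to the path after time $(j-1)h$, and then Lemma \ref{eig}(b). We get
\[
\E\big[e^{12Y_j-C\e_0Q_j}\,\big|\,\mathcal F_{(j-1)h}\big]\le C .
\]
Since $Y_{j-2}$ is $\mathcal F_{(j-1)h}$-measurable, this can be iterated over the indices $j$ of a given parity. Let $Q=\sum_jQ_j$. The Cauchy--Schwarz inequality then gives
\[
\E\exp\Big(6\sum_{j\ \rm even}Y_j\Big)\le C^p\big(\E e^{C\e_0Q}\big)^{1/2},
\]
and likewise for odd $j$. By \eqref{split} and H\"older's inequality with three factors,
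\begin{equation}\label{boot}
\E e^S\le C^p\big(\E e^{C\e_0Q}\big)^{1/3}.
\end{equation}

\noindent\textbf{Step 3: closing the estimate.} Let $Q^*=\int_\R dr\int\rho(d\xi)|(\kappa*y)(r,\xi)|^2$. Both $\E[Q^n]$ and $\E[(Q^*)^n]$ are integrals of the positive function
\[
\E\exp\Big(\ii\sum_{l=1}^n\xi_l\big(B_{r_l-a_l}-B_{r_l-a_l'}\big)\Big)
\]
against the measure $\prod_ldr_l\,\rho(d\xi_l)\kappa(da_l)\kappa(da_l')$. The domain of integration for $Q$ is contained in the domain for $Q^*$. Hence $\E[Q^n]\le\E[(Q^*)^n]$ for all $n$.

Since $\kappa*y=\nu*L$, Young's inequality gives $Q^*\le\nu(\R)^2S$. For small $\e_0$, \eqref{boot} therefore implies $\E e^S\le C^p(\E e^S)^{1/3}$. As $S$ is bounded, the lemma follows.
\end{proof}

\subsection{Proof of part (a)}
Let $g$ be regular, with spectral density $\phi$. Reversing time in \eqref{defI}, we get
\begin{equation}\label{IV}
\I[g](z)=\int_0^TV(r,B^1_r)\,dr,\qquad V(r,x)=\1_{t-U}(r)\int e^{\ii\xi(x+z)}\,\overline{L_{r-t+s}(\xi)}\,\phi(\xi)\,d\xi,
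\end{equation}
where $L$ is given by \eqref{defL} with $B=B^2$ and $U_0=s-U'$. The potential $V$ is real, bounded and independent of $B^1$. Put $v(r)=\|V(r,\cdot)\|_{-1}$, so that
\[
v(r)^2=2\pi\1_{t-U}(r)\int\frac{|\phi(\xi)|^2|L_{r-t+s}(\xi)|^2}{1+\xi^2}\,d\xi .
\]
Minkowski's inequality and Lemmas \ref{osc} and \ref{weight} give
\begin{equation}\label{vq}
\|v(r)\|_q\le C\sqrt q\,\|g\|_\W\qquad(q\ge2).
\end{equation}

We claim that every bounded deterministic potential $V_0$ satisfies
\begin{equation}\label{lin}
\Big\|\int_0^TV_0(r,B_r)\,dr\Big\|_q\le C_q\Big(\int_0^T\|V_0(r,\cdot)\|_{-1}^8\,dr\Big)^{1/8}.
\end{equation}
Indeed, let $a\le T/2$. If $\int_a^{2a}\|V_0\|_{-1}^4dr\le1$, then Lemma \ref{eig}(a,c) gives $\E\exp|\int_a^{2a}V_0(r,B_r)dr|\le C$. By homogeneity and the Cauchy--Schwarz inequality, in general,
\[
\Big\|\int_a^{2a}V_0(r,B_r)dr\Big\|_q\le C_q\Big(\int_a^{2a}\|V_0\|_{-1}^4dr\Big)^{1/4}\le C_qa^{1/8}\Big(\int_0^T\|V_0\|_{-1}^8dr\Big)^{1/8}.
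\]
Summing over $a=2^{-j}T$, $j\ge1$, proves \eqref{lin}.

We may assume $q\ge8$. Applying \eqref{lin} conditionally on $B^2$, and then \eqref{vq}, we obtain $\|\I[g](z)\|_q\le C_q\|g\|_\W$. So the map extends to $\W$.

To obtain decay in $z$, write $g=\int\chi_xg\,dx$ with $\chi_x=\chi(\cdot-x)$. By Plancherel's identity in $x$ and Lemma \ref{weight},
\begin{equation}\label{loc}
\int\|\chi_xg\|_\W^2\,dx=\frac1{2\pi}\iint m(\xi)^2|\widehat\chi(\xi-\eta)|^2|\phi(\eta)|^2d\xi\,d\eta\le C\|g\|_\W^2 .
\end{equation}
If $g$ is regular, so is $\chi_xg$, and $\I[\chi_xg](z)$ vanishes unless $\sup_{[0,T]}|B^1|+\sup_{[0,T]}|B^2|\ge|z-x|-1$. The Cauchy--Schwarz inequality and the bound in $L^{2q}(\Omega)$ give
\[
\|\I[g](z)\|_q\le C_q\int e^{-|z-x|}\|\chi_xg\|_\W\,dx .
\]
By \eqref{loc}, this extends to all $g\in\W$. It implies the bound on $\int\|\I[g](z)\|_q^2dz$, by Young's inequality. It also implies the bound for $g$ supported in $[-1,1]$, since then only $|x|\le2$ contributes.

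Finally, Plancherel's identity in $z$ and \eqref{IV} give
\[
\int\|\I[g](z)\|_2^2\,dz\le2\pi\int d\xi\,|\phi(\xi)|^2w_T(\xi)\iint_{(t-U)^2}e^{-\xi^2|r-r'|/2}dr\,dr'\le C|U|\,\|g\|_\W^2 .\qed
\]

\subsection{Proof of part (b)}
We first show that there are $\e,c>0$ such that
\begin{equation}\label{small}
\E e^{c|\I[g](z)|}\le C
\end{equation}
whenever $g$ is regular, $\phi\ge0$, $\|g\|_\W^2\le\e$, and $\int_{-M}^M\phi\le\e M^2$ for all $M>0$.

Fix an integer $p\ge1$ and put $\tau=Te^{-8p}$. Call $r\in[0,T]$ \emph{good} if $r\ge\tau$ and $v(r)^2\le p$, and \emph{bad} otherwise. This depends only on $B^2$. Split the integral in \eqref{IV} accordingly as $\I_{\rm good}+\I_{\rm bad}$.

\smallskip\noindent\textbf{Step 1: bad times.} By \eqref{vq}, $\E\exp(v(r)^2/(C\e))\le2$. For small $\e$, it follows that $\E[v(r)^8]\le C$ and $\E[v(r)^8\1_{\{v(r)^2>p\}}]\le Ce^{-8p}$. Then \eqref{lin}, applied conditionally on $B^2$, and Jensen's inequality give
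\begin{equation}\label{bad}
\E|\I_{\rm bad}|\le C\Big(\int_0^T\E\big[v(r)^8\1_{\{r\ \rm bad\}}\big]dr\Big)^{1/8}\le Ce^{-p}.
\end{equation}

\noindent\textbf{Step 2: good times.} Write $\phi=\phi_1+\phi_2$, where $\phi_1=\phi\1_{\{p\phi>1+\xi^2\}}$, and let $V=V_1+V_2$ be the corresponding decomposition. At a good time, $\|V_2\|_{-1}^2\le v(r)^2\le p$. We use the convexity of $\Lambda$, Lemma \ref{eig}(b) for $V_1$ and Lemma \ref{eig}(a) for $V_2$:
\begin{align*}
\Lambda(\pm2V(r,\cdot))&\le C\int\phi_1|L_{r-t+s}|^2d\xi+C+Cp\int\frac{\phi_2^2\,|L_{r-t+s}|^2}{1+\xi^2}d\xi\\
&\le C+\int|L_{r-t+s}(\xi)|^2\rho(d\xi),
\end{align*}
where
\[
\rho(d\xi)=C\min\Big(\phi(\xi),\frac{p\,\phi(\xi)^2}{1+\xi^2}\Big)d\xi .
\]
The first term of the minimum gives $\rho([-M,M])\le C\e M^2$. The second gives $\int w_T\,d\rho\le C\e p$. So Lemma \ref{self} applies if $\e$ is small, independently of $p$. Using Lemma \ref{eig}(c) on $[\tau,T]$, conditionally on $B^2$, we obtain
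\begin{equation}\label{good}
\E e^{\pm\I_{\rm good}}\le C(T/\tau)^{1/8}\,\E e^{S}\le e^{C_1p},
\end{equation}
with $C_1=C_1(T,\gamma_0)$.

By \eqref{bad}, \eqref{good} and Markov's inequality,
\[
\PP\big(|\I[g](z)|>(C_1+2)p\big)\le Ce^{-p}\qquad\text{for every integer }p\ge1 .
\]
This proves \eqref{small}.

\smallskip\noindent\textbf{Step 3: conclusion.} Assume (A) and (B), and fix $\lambda>0$. If $N_0$ is large, then $\phi=(\lambda/c)\varphi\1_{\{N_0<|\xi|\le N\}}$ satisfies the hypotheses of \eqref{small} for every finite $N>N_0$. The frequencies in $[-N_0,N_0]$ contribute at most $c_{T,T}\,\mu([-N_0,N_0])$ to $|\I[\gamma_N](z)|$. This proves (b) for finite $N$, and Fatou's lemma gives the case $N=\infty$. \qed

\subsection{Proof of part (c)}
By \eqref{FKN}, part (b) and H\"older's inequality, the martingale $(u^N(t,x))_N$ is bounded in every $L^k(\Omega)$. It therefore converges in every $L^k(\Omega)$. Its limit has the chaos expansion \eqref{chaos}, so it is the unique solution of \eqref{PAM}. By (a), $\I^{i,j,N}_{t_i,t_j}(z)\to\I^{i,j}_{t_i,t_j}(z)$ in probability, and by (b) the exponentials in \eqref{FKN} are uniformly integrable. Letting $N\to\infty$ in \eqref{FKN} gives the moment formula. \qed

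\end{document}
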